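# Existence and Stability of Discrete Traveling Waves in a Fully Coupled Network of Mackey-Glass Generators

Claude

*Autonomous unpublished manuscript*

**Abstract** — We study a fully coupled network of $m+1$ Mackey-Glass generators with gain $\alpha$ and damping $\beta$, both in the relay limit and for a large finite exponent of the nonlinearity. If $(m+1)\alpha\le\beta$, the network has no nonconstant periodic regimes. If $(m+1)\alpha>\beta$ and $\beta/\alpha$ is not an integer, the relay network has infinitely many discrete traveling waves, and the number of waves of the smooth network tends to infinity with the exponent. Both networks have $m!$ exponentially orbitally stable waves if $\alpha>\min\{\beta e^\beta,\,e^\beta+\beta-1\}$. This domain contains all parameters for which the waves were known to exist. Stable waves also exist for every non-integer ratio $\beta/\alpha<m+1$ if the delay is short.

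## 1. INTRODUCTION

The Mackey-Glass equation [2] was introduced as a model of blood cell production. It also describes an electronic generator with delayed feedback. When $m+1\ge2$ such generators are coupled each to each, the voltages obey the system [1]

$$\frac{dV_j}{dt}=-bV_j+\frac{ac\,\tilde V_j}{1+(c\tilde V_j)^\gamma},\qquad \tilde V_j=V_j(t-\tau)+\sum_{k\ne j}V_k(t),\qquad j=0,\dots,m, \tag{1}$$

with positive parameters. Put $\alpha=ac\tau$ and $\beta=b\tau$. As $\gamma\to\infty$, the nonlinearity turns into a relay. We are interested in discrete traveling waves, in which all generators perform the same oscillation with equally spaced phases.

Such waves were constructed in [3] for a ring of relay generators, and in [5] for a fully coupled relay network of neurons. Methods for fully coupled networks of ordinary differential equations were developed in [4]. The closest work is that of Alekseev, Preobrazhenskaia and Zelenova [1]. They proved that the relay limit of (1) has $m!$ waves if

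$$\alpha\ge e^{\beta(1+e^{-\beta})}-1. \tag{2}$$

Stability is not studied in [1], and finite $\gamma$ is examined there only numerically. The passage from the relay limit to a large finite $\gamma$ has been justified for a single generator [6–8].

In this paper we prove the following, for the relay system and for system (1) with large $\gamma$.

1. Condition (2) can be replaced by $(m+1)\alpha>\beta$, provided that $\beta/\alpha\notin\{1,\dots,m\}$. The inequality is necessary. When it holds, the relay system has infinitely many waves (Proposition 2.1 and Theorem 3.1).
2. There are $m!$ exponentially orbitally stable waves if $\alpha>\min\{\beta e^\beta,e^\beta+\beta-1\}$. The same is true for any non-integer $\beta/\alpha<m+1$ if the delay is short (Theorem 5.5).

The right side of (2) exceeds $e^\beta+\beta-1$, and hence $2\beta$. So all the waves of [1] are stable and persist for finite $\gamma$, and existence is extended from a part of the sector $\alpha>2\beta$ to the sector $\alpha>\beta/(m+1)$, less $m$ rays.

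Section 2 states the problem. Section 3 constructs periodic solutions of the auxiliary equation. Section 4 derives stability for finite and infinite $\gamma$ from a linear property of the relay wave. Section 5 verifies this property in the two parameter domains.

## 2. PROBLEM STATEMENT

Let $N=m+1$ and $\nu=\beta/\alpha$. The ratio $\nu$ does not depend on $\tau$. In the variables $u_j=cV_j$, with time measured in units of $\tau$, system (1) becomes

$$\dot u_j=-\beta u_j+\alpha f_\gamma(w_j),\qquad w_j=u_j(t-1)+\sum_{k\ne j}u_k(t), \tag{3}$$

where $f_\gamma(w)=wF_\gamma(w)$ and $F_\gamma(w)=1/(1+w^\gamma)$. The value $\gamma=\infty$ denotes the *relay system*: $F_\infty(w)$ equals $1$, $1/2$, $0$ for $w<1$, $w=1$, $w>1$, respectively. Solutions are nonnegative and absolutely continuous, and satisfy (3) almost everywhere. Indices are taken modulo $N$.

Generator $j$ is *active* when $w_j<1$ and *silent* when $w_j>1$. A time at which $w_j=1$ is a *switching* of this generator.

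### 2.1. Discrete traveling waves

A *discrete traveling wave*, or simply a *wave*, is a solution $u_j(t)=u(t-k_j\Delta)$, where $(k_0,\dots,k_m)$ is a permutation of $\{0,\dots,m\}$ and $u>0$ has least period $T=N\Delta$. As in [1], the profile $u$ is found from the auxiliary equation

$$\dot u=-\beta u+\alpha f_\gamma\Big(u(t-1)+\sum_{i=1}^m u(t-i\Delta)\Big). \tag{4}$$

Each profile gives $N!/N=m!$ different cycles. By symmetry it suffices to consider $k_j=j$.

A wave is *exponentially orbitally stable* if its orbit is Lyapunov stable in $C([-1,0],\mathbb R^N)$ and every solution starting near the orbit approaches a time shift of the wave exponentially.

### 2.2. A necessary condition

**Proposition 2.1.** *If $N\alpha\le\beta$ and $0<\gamma\le\infty$, then every periodic solution of (3) is constant.*

*Proof.* Let $S=\sum_ju_j$, and denote the mean over a period by $\langle\cdot\rangle$. Then

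$$\beta\langle S\rangle=\alpha\sum_j\langle f_\gamma(w_j)\rangle\le\alpha\sum_j\langle w_j\rangle=N\alpha\langle S\rangle .$$

So either $S\equiv0$, or $N\alpha=\beta$ and $f_\gamma(w_j)=w_j$ almost everywhere. In the second case $\dot u_j=-\beta u_j+\alpha w_j$. Let $\hat u_j$ be the Fourier coefficients at a frequency $\omega\ne0$. The largest of them satisfies $|\beta+i\omega||\hat u_j|\le N\alpha|\hat u_j|=\beta|\hat u_j|$, so they all vanish. □

## 3. ANALYSIS OF THE AUXILIARY EQUATION

Throughout this section $0<\nu<N$ and $\nu$ is not an integer.

**Theorem 3.1.** *There is $\varepsilon_0=\varepsilon_0(\nu,N)>0$ with the following property. Let $\beta=\nu\alpha$, and let $n\ge0$ be an integer with $\alpha\le\varepsilon_0(n+1)$. Then there is $\gamma_n$ such that, for every $\gamma\in[\gamma_n,\infty]$, system (3) has a wave whose period satisfies*

$$nT<1<(n+1)T .$$

For given $\alpha$ and $\beta$, all large $n$ are admissible, and different $n$ give different periods. Thus the relay system has infinitely many waves, and the number of waves of the smooth system tends to infinity with $\gamma$.

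### 3.1. Time delays

On a $T$-periodic function the delay $1$ acts as the delay $1-nT$. This is the reappearance of periodic solutions described in [9]. Accordingly, we write $1=(nN+d)\Delta$ with an unknown $d\in(0,1)$, and put

$$x=t/\Delta,\qquad \varepsilon=\alpha\Delta=\frac{\alpha}{nN+d},\qquad u=\frac1N+\varepsilon v(x),\qquad Lv(x)=v(x-d)+\sum_{i=1}^m v(x-i).$$

For an $N$-periodic function $v$, equation (4) becomes

$$v'=\sigma-\frac\nu N+\varepsilon(\sigma\xi-\nu v),\qquad \xi=Lv,\qquad \sigma=F_\gamma(1+\varepsilon\xi). \tag{5}$$

We seek a solution with $\xi<0$ on $(0,\theta)$ and $\xi>0$ on $(\theta,N)$, where $\theta$ is close to $\nu$.

### 3.2. The set of parameters

Let

$$\ell=\lfloor\nu\rfloor,\qquad \kappa_*=\nu-\ell,\qquad d_*=\kappa_*(1-\kappa_*),\qquad \varepsilon_*=\frac{\alpha}{nN+d_*},\qquad r=\sqrt{\varepsilon_*}.$$

Note that $d_*<\min\{\kappa_*,1-\kappa_*\}$ and $\varepsilon_*\le\varepsilon_0/d_*$. The unknowns $(\theta,d)$ range over the rectangle

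$$\Omega=\{|\theta-\nu|\le r,\ |d-d_*|\le2r\},$$

and we write $\kappa=\theta-\ell$. The estimates below hold as $\varepsilon_*\to0$, uniformly on $\Omega$. In particular, $\varepsilon/\varepsilon_*\to1$.

Fix $\delta=\min\{\kappa_*,1-\kappa_*\}^2/10$, and let $J$ be the closed $\delta$-neighborhood of $\{0,\nu\}+N\mathbb Z$. For small $\varepsilon_*$,

$$x\in J\ \Longrightarrow\ x-d,\ x-1,\dots,x-m\notin J. \tag{6}$$

Fix also a smooth $1$-periodic function $\chi$ that equals $0$ within distance $\delta$ of $\mathbb Z$ and $1$ within distance $\delta$ of $\nu+\mathbb Z$.

### 3.3. Construction of the solution

#### 3.3.1. Step 1: a linear problem

Given an $N$-periodic function $\sigma$ with $|\sigma|\le2$, we look for an $N$-periodic $v$ and a number $c$ such that

$$v'=\sigma-c+\varepsilon(\sigma\xi-\nu v),\qquad \xi=Lv,\qquad \xi(0)=0. \tag{7}$$

For $\varepsilon=0$, the number $c$ is the mean of $\sigma$, and $v$ is the primitive of $\sigma-c$ selected by $Lv(0)=0$. This defines an operator from $L^1$ to $C\times\mathbb R$ that is bounded uniformly in $d$. By the contraction principle, (7) has a unique solution for small $\varepsilon$. The solution is bounded, continuous in $(\sigma,d)$, and Lipschitz in $\sigma\in L^1$.

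Let $\sigma_\theta$ be the periodic extension of the indicator of $(0,\theta)$. For $\sigma=\sigma_\theta$ we have

$$c=\theta/N+O(\varepsilon),\qquad v'=\sigma_\theta-\theta/N+O(\varepsilon). \tag{8}$$

The sum $\sum_{i=0}^m\sigma_\theta(x-i)$ equals $\ell+1$ on $(0,\kappa)$ and $\ell$ on $(\kappa,1)$. Therefore

$$\xi=\Lambda-H+O(\varepsilon),\qquad \xi'=\Lambda'-H'+O(\varepsilon),\qquad H(x)=\int_{x-d}^x\sigma_\theta . \tag{9}$$

Here $\Lambda$ is $1$-periodic, $\Lambda(0)=0$, and $\Lambda'$ equals $1-\kappa$ on $(0,\kappa)$ and $-\kappa$ on $(\kappa,1)$. In particular,

$$\xi(\theta)=\kappa(1-\kappa)-d+O(\varepsilon). \tag{10}$$

For any $\sigma$, define $\tilde\xi=\xi-\xi(\theta)\chi$. This function vanishes at $0$ and at $\theta$.

#### 3.3.2. Step 2: the switching points

**Lemma 3.2.** *Let $\sigma=\sigma_\theta$, and let $\varepsilon_*$ be small. Then $\tilde\xi<0$ on $(0,\theta)$ and $\tilde\xi>0$ on $(\theta,N)$. Moreover, $\tilde\xi'=-\kappa_*+o(1)$ on $[-\delta,\delta]$ and $\tilde\xi'=1-\kappa_*+o(1)$ on $[\nu-\delta,\nu+\delta]$.*

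*Proof.* The function $H$ equals $x$, $d$, $\theta+d-x$, $0$ on $[0,d]$, $[d,\theta]$, $[\theta,\theta+d]$, $[\theta+d,N]$, respectively. Together with (9), this gives the statement about $\tilde\xi'$ and the required signs on $J$.

By (9) and (10), $\tilde\xi$ converges uniformly to the function $\Lambda-H$ taken at $(\theta,d)=(\nu,d_*)$. There $0\le\Lambda\le d_*$. So the limit is negative on $(0,\nu)$ and positive on $(\nu,N)$, except for zeros at

$$\nu-i\quad(1\le i\le\ell)\qquad\text{and}\qquad i\quad(\ell+1\le i\le m).$$

In the $\delta$-neighborhoods of these points $\tilde\xi'=\Lambda'+O(\varepsilon)$. Hence $\tilde\xi$ attains its maximum on a neighborhood of the first kind at $\theta-i$, and its minimum on a neighborhood of the second kind at $i$. It remains to prove that $\xi(\theta-i)<\xi(\theta)$ and $\xi(i)>\xi(N)=0$, respectively.

The sum $\sum_{i=0}^mv(x-i)$ is $1$-periodic. So, whenever $x-y$ is an integer,

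$$\xi(x)-\xi(y)=\int_{-d}^0\big[v'(y+t)-v'(x+t)\big]dt .$$

Take $x=i$ and $y=N$. Then $\sigma=0$ at both arguments. By (7) and (8), the integrand equals

$$\varepsilon\nu\big[v(i+t)-v(N+t)\big]=\varepsilon\nu\big[(N-i)\theta/N+O(\varepsilon)\big]>0 .$$

Now take $x=\theta$ and $y=\theta-i$. Then $\sigma=1$ at both arguments, and $H(x+t)=d$. The integrand equals

$$\varepsilon\big[\xi(y+t)-\xi(x+t)+\nu\big(v(x+t)-v(y+t)\big)\big]=\varepsilon\big[d-H(y+t)+\nu i(1-\theta/N)+O(\varepsilon)\big].$$

It is positive because $H\le d$. □

#### 3.3.3. Step 3: a fixed point

Now fix $\alpha$ and $n$. For $0<\eta\le\varepsilon_*$, let $\mathcal K$ be the closed convex set of $N$-periodic functions $\rho\in L^1$ such that

$$|\rho|\le1,\qquad \|\rho\|_{L^1(0,N)}\le\eta,\qquad |\rho|\le\eta\ \text{ outside }J .$$

Solve (7) with $\sigma=\sigma_\theta+\rho$, where $\rho\in\mathcal K$. Compared with $\rho=0$, the function $\tilde\xi$ changes by $O(\eta)$ uniformly. By (6), its derivative on $J$ also changes by $O(\eta)$.

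By Lemma 3.2 and the compactness of $\Omega$, we can therefore choose $\eta$ and $b>0$ so that, on all of $\mathcal K\times\Omega$, the function $\tilde\xi$ has the signs stated in the lemma and

$$|\tilde\xi(x)|\ge b\,\operatorname{dist}\big(x,\{0,\theta\}+N\mathbb Z\big). \tag{11}$$

Define the map

$$\Phi(\rho,\theta,d)=\Big(F_\gamma(1+\varepsilon\tilde\xi)-\sigma_\theta,\ \ \theta+\nu-Nc,\ \ d+\xi(\theta)\Big).$$

By (11), the first component lies in $\mathcal K$ for all large $\gamma$, and it is zero for $\gamma=\infty$. By (8) and (10), the other two components are $\nu+O(\varepsilon)$ and $\kappa(1-\kappa)+O(\varepsilon)$. Since $|\kappa(1-\kappa)-d_*|\le r$, they form a point of $\Omega$.

The map $\Phi$ is continuous on $\mathcal K\times\Omega\subset L^1\times\mathbb R^2$. Its image is relatively compact, because the functions $\tilde\xi$ are uniformly bounded and uniformly Lipschitz. By Schauder's theorem, $\Phi$ has a fixed point.

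At the fixed point $c=\nu/N$, $\tilde\xi=\xi$ and $\sigma=F_\gamma(1+\varepsilon\xi)$, so $v$ solves (5). The profile $u=1/N+\varepsilon v$ is positive. Its least period is $N\Delta$, since $\xi$ is negative on exactly one interval of $[0,N]$. Finally, $1=nT+d\Delta$ with $0<d<1$. Theorem 3.1 is proved. □

## 4. PASSAGE TO A FINITE EXPONENT

### 4.1. The variational problem

A wave $u^*$ of the relay system is called *regular* if the following conditions hold.

1. Each generator has exactly two switchings per period, and $\dot w_j^*\ne0$ at the switchings of generator $j$.
2. If $t_*$ is a switching of generator $j$, then $t_*$ is not a switching of another generator, and $t_*-1$ is not a switching of generator $j$.
3. Some closed interval $I$ of length $1$ contains no switchings, and some generator is silent on $I$.

Condition 3 implies $\Delta>1$. Let $\sigma_j$ be the indicator of the set $\{w_j^*<1\}$. The variational problem for $u^*$ is

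$$\dot p_j=-\beta p_j+\alpha\sigma_j\omega_j,\qquad \omega_j=p_j(t-1)+\sum_{k\ne j}p_k(t), \tag{12}$$

with the usual jumps for discontinuous systems [11] at the switchings of generator $j$:

$$p_j(t_*+0)-p_j(t_*-0)=-\frac{\alpha\,\omega_j(t_*)}{|\dot w_j^*(t_*)|}. \tag{13}$$

By condition 2, $\omega_j$ is continuous at $t_*$. The function $\dot u^*$ solves (12), (13).

Let $(Rp)_j=p_{j+1}$, so that $Ru^*(t+\Delta)=u^*(t)$. Define an operator $M$ on $C(I,\mathbb C^N)$ by $(Mp)(t)=Rp(t+\Delta)$, where $p$ is continued beyond $I$ by (12), (13). The wave is *linearly stable* if there are $C$ and $q<1$ such that, for each $p$, some number $c$ satisfies

$$\|M^kp-c\,\dot u^*\|\le Cq^k\|p\|\qquad\text{for all }k\ge0. \tag{14}$$

**Theorem 4.1.** *Let $u^*$ be a regular, linearly stable wave of the relay system. Then there is $\gamma_0$ such that, for every $\gamma\in[\gamma_0,\infty]$, system (3) has an exponentially orbitally stable wave. It equals $u^*$ for $\gamma=\infty$ and tends to $u^*$, together with its period, as $\gamma\to\infty$.*

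### 4.2. Proof of Theorem 4.1

We show that an iterate of the return map is a contraction. For contracting return maps of scalar equations with steep feedback, see [6, 10].

Shift time so that $I=[0,1]$, and let $\varphi^*=u^*|_{[-1,0]}$. Sequences $\gamma_n\to\infty$ may take the value $\infty$. We use that $f_\gamma\to f_\infty$ in $C^1$ on compact sets not containing $1$.

#### 4.2.1. Step 1: nearby solutions

Let $\gamma_n\to\infty$, and let the initial functions of solutions $u_n$ tend to a segment of $u^*$. We claim that $u_n\to u^*$ uniformly on bounded intervals.

Since $0\le f_\gamma\le1$, the solutions are uniformly bounded and uniformly Lipschitz after the initial time. Any limit $\bar u$ satisfies the $j$th relay equation wherever $\bar w_j\ne1$. Suppose that $\bar u=u^*$ up to a time $t_1$. If $t_1$ is a switching of generator $j$, then

$$\bar w_j=u_j^*(t-1)+\sum_{k\ne j}\bar u_k(t)$$

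is $C^1$ near $t_1$ by condition 2, and its derivative at $t_1$ is $\dot w_j^*(t_1)\ne0$. So, whether or not $t_1$ is a switching, each $\bar w_k-1$ has the sign of $w_k^*-1$ just after $t_1$. Then $\bar u$ and $u^*$ solve the same linear system and coincide beyond $t_1$. The claim follows.

From now on, the initial functions are close to $\varphi^*$ and $\gamma$ is large. Surround each positive switching $t_*$ of generator $j$ by a short interval $J\subset(1,\infty)$. On $J$,

$$\dot w_j=-\beta w_j+\alpha f_\gamma(w_j(t-1))+\alpha\sum_{k\ne j}f_\gamma(w_k(t)),$$

and the arguments of $f_\gamma$ stay away from $1$. Hence $w_j$ is close to $w_j^*$ in $C^1(J)$, and so is strictly monotone there. In particular, a limit of smooth solutions as $\gamma\to\infty$ crosses the thresholds transversally. Thus the relay system has a solution on any given bounded interval for all initial functions near $\varphi^*$.

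#### 4.2.2. Step 2: a Lipschitz estimate

Let $w$ and $\tilde w$ be close to $w_j^*$ in $C^1(J)$. Put $w^s=\tilde w+s(w-\tilde w)$, and let $t_s(y)$ be the inverse function of $w^s$. For continuous $\psi$, the substitution $y=w^s(t)$ gives

$$\int_J\psi\,[f_\gamma(w)-f_\gamma(\tilde w)]\,dt=\int_0^1ds\int_{w^s(J)}\frac{\psi\,(w-\tilde w)}{|\dot w^s|}\bigg|_{t=t_s(y)}df_\gamma(y). \tag{15}$$

The total variation of $f_\gamma$ is at most $2$. So the same substitution gives, for any interval $J'\subset J$,

$$\int_{J'}|f_\gamma(w)-f_\gamma(\tilde w)|\,dt\le C_1\sup_{J'}|w-\tilde w|, \tag{16}$$

where $C_1$ does not depend on $\gamma$ or on the length of $J$. Letting $\gamma\to\infty$ extends (15) and (16) to $\gamma=\infty$.

Let $u$ and $\tilde u$ be two solutions close to $u^*$, and let $J'=[t',t'']\subset J$. Denote by $D_0$ and $D$ the suprema of $|u-\tilde u|$ on $[t'-1,t']$ and on $J'$.

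For $k\ne j$, the function $f_\gamma$ has Lipschitz constant at most $2$ near $w_k^*(J)$. So on $J'$ we have $|u_k-\tilde u_k|\le D_0+C|J|(D_0+D)$. The input $w_j$ involves only these components and $u_j(t-1)$. Therefore (16) yields $D\le C'D_0+C'|J|D$, with $C'$ independent of $|J|$. We choose the intervals $J$ so short that $C'|J|<1/2$. Between them Gronwall's inequality applies. Hence

$$\sup_{[t_1,t_1+T]}|u-\tilde u|\le C_0\sup_{[t_1-1,t_1]}|u-\tilde u|,\qquad t_1\ge0, \tag{17}$$

with $C_0$ independent of $t_1$ and of large $\gamma\le\infty$. This also proves uniqueness of the relay solutions.

#### 4.2.3. Step 3: linearization

Let $\gamma_n\to\infty$. Let $u_n$ and $\tilde u_n$ be solutions whose initial functions $\varphi_n$ and $\tilde\varphi_n$ tend to $\varphi^*$, with $h_n=\|\varphi_n-\tilde\varphi_n\|>0$. By (17), the functions $p_n=(u_n-\tilde u_n)/h_n$ are bounded on bounded intervals, and $|p_n|\le C_0$ on $I$.

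On a compact interval of $[0,\infty)$ without switchings of generator $j$, the components $p_{n,j}$ are uniformly Lipschitz. So, along a subsequence, they converge uniformly on all such intervals. The limit $p$ satisfies (12) between the switchings.

On an interval $J$ around a switching of generator $j$, the quotient $(w_{n,j}-\tilde w_{n,j})/h_n$ converges uniformly to $\omega_j$, by condition 2. The measures $df_{\gamma_n}$ converge weakly to Lebesgue measure on $\{y<1\}$ minus the unit mass at $1$. Thus (15), with $\psi=e^{\beta t}$, gives the jump (13). So $p$ solves the variational problem, and $\|p|_I\|\le C_0$.

#### 4.2.4. Step 4: the return map

Let generator $i$ be silent on $I$, so that $\dot u_i^*(0)\ne0$. Put $\Sigma=\{\varphi:\varphi_i(0)=\varphi_i^*(0)\}$. For $\varphi\in\Sigma$ near $\varphi^*$ there is a unique time $t$ near $\Delta$ with $u_{i+1}(t)=\varphi_i^*(0)$. Define $P\varphi=Ru(t+\cdot)\in\Sigma$. By Step 1, $P\varphi\to\varphi^*$ as $\varphi\to\varphi^*$ and $\gamma\to\infty$.

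Let $k$ be a large multiple of $N$, and let $T_k=k\Delta$. Then $P^k$ is the return map to $\Sigma$ at a time near $T_k$. We claim that, for suitable $k$, it has Lipschitz constant $1/2$ on a ball $B\subset\Sigma$ centered at $\varphi^*$, for all large $\gamma$.

Otherwise there are sequences as in Step 3, with $\varphi_n,\tilde\varphi_n\in\Sigma$, such that

$$\|P^k\varphi_n-P^k\tilde\varphi_n\|>h_n/2 .$$

Denote the return times by $t_n$ and $t_n+\eta_n$. By (17) and $\dot u_i^*(T_k)\ne0$, we have $\eta_n=O(h_n)$. We may assume that $\eta_n/h_n\to\eta$. Then

$$v_n(t)=\frac{u_n(t)-\tilde u_n(t+\eta_n)}{h_n}\longrightarrow p(t)-\eta\,\dot u^*(t)$$

uniformly near $T_k$ and on $I+T_k-T$. Since $v_{n,i}(t_n)=0$, we obtain $p_i(T_k)=\eta\,\dot u_i^*(T_k)$. Comparison with (14) gives $|c-\eta|=O(q^k)$. Hence $|p-\eta\dot u^*|\le C_2q^k$ on $I+T_k-T$, with $C_2$ independent of $k$.

Now apply (17) to the solutions $u_n$ and $\tilde u_n(\cdot+\eta_n)$, with $t_1=T_k-T+1$. Since $T>2$, the interval $[t_1,t_1+T]$ contains $[t_n-1,t_n]$. Thus

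$$\|P^k\varphi_n-P^k\tilde\varphi_n\|\le\big(C_0C_2q^k+o(1)\big)h_n .$$

This is a contradiction when $C_0C_2q^k<1/2$, and the claim is proved.

For large $\gamma$, the contraction $P^k$ maps $B$ into itself. Its unique fixed point $\varphi^\gamma$ tends to $\varphi^*$ as $\gamma\to\infty$. The point $P\varphi^\gamma$ also lies in $B$ and is fixed by $P^k$, so $P\varphi^\gamma=\varphi^\gamma$.

The corresponding solution satisfies $u_{j+1}(t+\Delta_\gamma)=u_j(t)$, where $\Delta_\gamma\to\Delta$. By Step 1, each $w_j-1$ has exactly two simple zeros in time $N\Delta_\gamma$. So this is the least period, and the solution is a wave.

Solutions starting near its orbit reach $B$, by continuous dependence for finite $\gamma$ and by Step 1 for $\gamma=\infty$. Their successive returns converge geometrically to $\varphi^\gamma$. By (17), the return times converge geometrically too, and the solution between returns is controlled. This gives exponential orbital stability. □

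## 5. STABLE DISCRETE TRAVELING WAVES

### 5.1. Waves with separate pulses

Let $\alpha_0(\beta)=\min\{\beta e^\beta,\ e^\beta+\beta-1\}$.

**Theorem 5.1.** *Let $\alpha>\alpha_0(\beta)$. Then the relay system has a regular, linearly stable wave.*

*Moreover, there is a countable union $E$ of hyperplanes in $\mathbb R^N$ with the following property. If all generators are silent on some interval $[t_0-1,t_0]$ and $u(t_0)\notin E$, then the solution converges exponentially to a time shift of one of the $m!$ copies of this wave.*

The second statement applies, in particular, to all initial functions with $\varphi_j>1$ on $[-1,0]$ and $\varphi(0)\notin E$.

#### 5.1.1. The shape of a pulse

Define $Z=1$ on $[0,1]$ and $Z(t)=1+\alpha e^\beta\int_0^{t-1}Z$ for $t\ge1$. Put

$$z(t)=e^{-\beta t}Z(t),\qquad y(t)=e^{-\beta t}\Big(1+\alpha\int_0^tZ\Big).$$

**Lemma 5.2.** *If $\alpha>\alpha_0(\beta)$, then there is $s>1$ such that $z<1$ on $(0,s)$, $z(s)=1$, $\dot z(s)>0$, $z>1$ on $(s,s+1]$, and $y>1$ on $(0,s]$.*

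*Proof.* We have $\dot z=-\beta z+\alpha z(t-1)$ for $t>1$, and $\dot y=-\beta y+\alpha z$ with $y(0)=1$.

Suppose first that $\alpha>\beta e^\beta$. By induction over unit intervals, $z\ge e^{-\beta}$, and $\dot z\ge\alpha e^{-\beta}-\beta>0$ whenever $t>1$ and $z\le1$. Likewise, $\dot y>0$ whenever $y\le1$. All the statements follow.

In the remaining case $\beta>1$ and $\alpha>e^\beta+\beta-1$. On $[1,2]$ the function

$$Z-e^{\beta t}=1+\alpha e^\beta(t-1)-e^{\beta t}$$

is concave, negative at $1$, and positive at $2$. It has a single zero $s\in(1,2)$, with positive derivative.

For $0\le t\le1$ we use $e^{\beta t}\le1+\beta t+\frac12\beta^2e^\beta t^2$ and $\beta^2e^{-\beta}\le4e^{-2}$. With $Y=e^\beta t$,

$$\begin{aligned}e^{-\beta}\big(Z(2+t)-e^{\beta(2+t)}\big)&\ge(\alpha-e^\beta+e^{-\beta})+(\alpha-\beta e^\beta)t+\tfrac12e^\beta(\alpha^2-\beta^2e^\beta)t^2\\&>(\beta-1)(1-Y)+\tfrac15e^\beta Y^2 .\end{aligned}$$

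The last expression is nonnegative. This is clear for $Y\le1$, and for $Y>1$ it follows from $e^\beta\ge e^2(\beta-1)>5(\beta-1)$. Hence $z>1$ on $(s,3]$.

Finally, $y=e^{-\beta t}(1+\alpha t)>1$ on $(0,1]$, because $\alpha>e^\beta-1$. On $[1,s]$ we have $y(t)=z(t+1)+(1-e^{-\beta})e^{-\beta t}>1$. □

#### 5.1.2. The firing rule

As for pulse-coupled oscillators [12], we reduce the dynamics to a map from one pulse to the next. Here this map turns out to be piecewise linear.

Let $U_j=e^{\beta t}u_j$ and $W_j=e^{\beta t}w_j$. Then $\dot U_j=\alpha W_j$ when generator $j$ is active, and $\dot U_j=0$ when it is silent. Put

$$K=\alpha\int_0^sZ,\qquad X_j(x)=e^\beta x_j+\sum_{k\ne j}x_k .$$

The numbers $X_j(x)$ are ordered in the same way as the $x_j$.

**Lemma 5.3.** *Let all generators be silent on $[t_0-1,t_0]$. After $t_0$, the generators are active one at a time, during disjoint pulses $[a_n,a_n+s]$, according to the following rule. Let $x$ be the constant value of $U$ before a pulse, and suppose that $x$ has a unique smallest coordinate $x_j$. Then generator $j$ fires, $e^{\beta a_n}=X_j(x)$, and during the pulse*

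$$U_j(t)=x_j+\alpha X_j(x)\int_0^{t-a_n}Z . \tag{18}$$

*Thus the pulse replaces $x_j$ by $x_j+KX_j(x)$. The rule holds as long as the smallest coordinate is unique.*

*Proof.* Suppose that at time $a$ we have $w_j=1$ and $w_k>1$ for $k\ne j$, and that $U_j$ is constant on $[a-1,a]$. These conditions hold at the first switching after $t_0$, since $W_k=X_k(x)$ until then.

While the other generators are silent, $W_j(t)=X_j(x)+e^\beta(U_j(t-1)-x_j)$. The method of steps and Lemma 5.2 give (18), and also $w_j(t)=z(t-a)$ for $t\le a+s+1$. Since all $U_k$ are nondecreasing, for $k\ne j$ we have

$$W_k(t)\ge W_k(a)+U_j(t)-x_j .$$

So $w_k(t)>y(t-a)\ge1$ on $[a,a+s]$, and the other generators do remain silent during the pulse.

Let $x'$ be the value of $U$ after the pulse, and consider the time until the next switching. For $k\ne j$ we have $W_k=X_k(x')$, because $s>1$. For generator $j$, we have $w_j>1$ up to time $a+s+1$, and $W_j=X_j(x')$ from then on.

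So the next switching occurs when $e^{\beta t}=\min_kX_k(x')$. The generator that switches has had constant $U_k$ for longer than one time unit. The conditions at the start of the proof hold again, and induction applies. □

#### 5.1.3. Proof of Theorem 5.1

Each step of the rule is an invertible linear map. So the vectors that lead to a tie lie in a countable union $E$ of hyperplanes through the origin.

Let $x\notin E$. After pulse $n$, the spread $\max_kx_k-\min_kx_k$ is at most the larger of its previous value and the increment $Ke^{\beta a_n}$. The increments increase strictly to infinity, so eventually each increment exceeds the current spread. From then on, the firing generator becomes the largest, and the generators fire in a fixed cyclic order.

List the coordinates in increasing order. One step of the rule is then the linear map

$$Ax=\big(x_1,\dots,x_m,\ x_0+K(e^\beta x_0+x_1+\dots+x_m)\big).$$

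The matrix $A$ is nonnegative and irreducible, and has a positive diagonal entry. By the Perron-Frobenius theorem, it has a simple, strictly dominant eigenvalue $\mu$. This is the positive root of

$$\mu^N=1+K(e^\beta+\mu+\dots+\mu^m), \tag{19}$$

so $\mu>1$. The eigenvector is $x^*=(1,\mu,\dots,\mu^m)$. Thus, for some $q<1$ and all $x$,

$$\mu^{-n}A^nx=c(x)\,x^*+O(q^n|x|), \tag{20}$$

where $c(x)>0$ for positive $x$.

Starting the rule from a large multiple of $x^*$ gives pulses at equal intervals $\Delta=\beta^{-1}\ln\mu>s$, and $u_{j+1}(t+\Delta)=u_j(t)$. This defines a wave $u^*$. Under condition (2) it is the wave of [1], and (19) is the period equation of that paper. Formulas (18) and (20) prove the convergence statement.

The wave is regular by Lemma 5.2 and the inequalities $T>2s>s+1$. As $I$ we take a unit interval inside a pulse.

It remains to prove (14). Let $p$ solve (12), (13), and put $P_j=e^{\beta t}p_j$. Each $P_j$ is constant outside the pulses of generator $j$. Consider a pulse of generator $j$ that starts at a time $a$ more than one unit after $I$. Let $x=P(a-0)$. During the pulse,

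$$e^{\beta t}\omega_j(t)=X_j(x)+e^\beta\big(P_j(t-1)-x_j\big).$$

So $P_j-x_j$ solves a closed linear problem whose only input is the number $X_j(x)$. The total increment of $P_j$ is therefore $X_j(x)$ times a constant that does not depend on $p$.

For $p=\dot u^*$ we have $P=-\beta U$ between pulses, so this constant is $K$. Hence the values of $P$ between pulses evolve by the same matrix $A$, and they determine $p$ during the pulses. Now (20) gives (14). □

### 5.2. Waves for a short delay

For fixed $\nu$, a small $\alpha$ means a short delay $\tau$ in (1). If $\nu>1$, the pulses of the waves from Section 3 overlap.

**Theorem 5.4.** *Let $\nu\in(0,N)$ be non-integer, and let $\beta=\nu\alpha$. If $\alpha$ is small enough, then the relay wave constructed in Section 3 for $n=0$ is regular and linearly stable.*

*Proof.* Let $\alpha\to0$. We have $\Delta=1/d\to\Delta_*=1/d_*$ and $\kappa\to\kappa_*$. Generator $0$ becomes active at $t=0$, and generator $-\ell$ becomes silent at $t=\kappa\Delta$. This pattern repeats with step $\Delta$.

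The gaps between switchings tend to $1/(1-\kappa_*)$ and $1/\kappa_*$, which both exceed $1$. By Lemma 3.2, the values of $|\dot w_j^*|/\alpha$ at the two switchings are $a_0\to\kappa_*$ and $a_1\to1-\kappa_*$. So the wave is regular, with $I=[-1-\delta,-\delta]$. Only $\ell\le m$ generators are active on $I$.

*The limit operator.* The coefficients of (12) are $O(\alpha)$, and the jumps (13) are $-\omega_j/a_0$ and $-\omega_j/a_1$. Therefore $M$ converges in norm to an operator $M_0$ whose range consists of constant functions.

Apply $M_0$ to a constant $p$ with $\Pi=\sum_jp_j$. The first jump adds $-\Pi/\kappa_*$ to $p_0$, and the second adds $\Pi/\kappa_*$ to $p_{-\ell}$. Thus $M_0$ preserves $\Pi$ and acts as $R$ on $\{\Pi=0\}$. Its nonzero eigenvalues are the $N$th roots of unity, and they are algebraically simple.

By the continuity of isolated eigenvalues [13], $M$ has one simple eigenvalue near each of these roots, and the rest of its spectrum lies in $|\lambda|<1/2$. The eigenvalue near $1$ equals $1$, since $M\dot u^*=\dot u^*$. It remains to show that $|\lambda|<1$ for the eigenvalue $\lambda$ near a root $\zeta\ne1$.

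*The first correction.* The eigenfunction extends to a solution of (12), (13) with $p_{j+1}(t+\Delta)=\lambda p_j(t)$. Normalize it by $p_0(-0)=1$. On bounded intervals we then have $p_j=\zeta^j+o(1)$ and $\omega_j=o(1)$.

Put $\Pi(t)=\sum_jp_j(t)$. Between jumps, $\dot p_j=-\beta\zeta^j+o(\beta)$ and $\dot\Pi=o(\beta)$. So, at a switching $t_*$ of generator $j$,

$$\omega_j(t_*)=\Pi(t_*-0)+\beta\zeta^j+o(\beta).$$

Let $\Pi_0,\Pi_1$ be the left limits of $\Pi$ at $0$ and $\kappa\Delta$, and let $g_0,g_1$ be the jumps at these times. Up to $o(\beta)$,

$$g_0=-\frac{\Pi_0+\beta}{a_0},\qquad \Pi_1=\Pi_0+g_0,\qquad g_1=-\frac{\Pi_1+\beta\zeta^{-\ell}}{a_1},\qquad \lambda\Pi_0=\Pi_1+g_1 .$$

After elimination, the coefficient of $\Pi_0$ is $\lambda-(1-1/a_0)(1-1/a_1)$, which tends to $\zeta-1\ne0$. So the system is uniformly nondegenerate. Let $G=\sum_{i=1}^\ell\zeta^{-i}$. Up to $o(\beta)$, the solution is

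$$\Pi_0=\frac{\beta G}{1-\kappa_*},\qquad g_0=-\beta\Delta_*(G+1-\kappa_*),\qquad g_1=\beta\Delta_*(1+G-\kappa_*\zeta^{-\ell}).$$

During one period, $p_0$ makes the jumps $g_0$ and $\lambda^\ell g_1$. Hence

$$\lambda^N=p_0(T-0)=1-\beta T+g_0+\zeta^\ell g_1+o(\beta)=1-\beta T+\beta\Delta_*(\bar G-G)+o(\beta).$$

Since $\bar G-G$ is purely imaginary, $|\lambda|^N=1-\beta T+o(\beta)<1$. The spectral decomposition of $M$ now gives (14). □

Combining Theorems 4.1, 5.1 and 5.4, we obtain the following result.

**Theorem 5.5.** *Let $m\ge1$, and suppose that one of the following conditions holds:*

1. *$\alpha>\min\{\beta e^\beta,\ e^\beta+\beta-1\}$;*
2. *$\nu=\beta/\alpha$ is a non-integer number less than $m+1$, and $\alpha$ is below a positive bound depending only on $\nu$ and $m$.*

*Then there is $\gamma_0=\gamma_0(\alpha,\beta,m)$ such that, for every $\gamma\in[\gamma_0,\infty]$, system (3) has $m!$ coexisting, exponentially orbitally stable discrete traveling waves.*

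## 6. CONCLUSION

Outside the $m$ rays $\beta/\alpha=1,\dots,m$, the fully coupled relay network has discrete traveling waves if and only if $(m+1)\alpha>\beta$, and then it has infinitely many. The same criterion holds for the original system (1) when $\gamma$ is large. In the two domains of Theorem 5.5, both systems have $m!$ exponentially orbitally stable waves. The first domain contains the whole domain (2).

The arguments do not decide existence on the exceptional rays, or the stability of the waves with $n\ge1$. They also give no explicit values for the bounds $\gamma_n$ and $\gamma_0$.
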